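\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cont}{\mathfrak c}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\grp}[1]{\langle #1\rangle}

\title[Metrization of compact groups via $G_\delta$-dense subgroups]{A short proof of a metrization criterion for compact groups in terms of their $G_\delta$-dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dikranjan and Shakhmatov proved in ZFC that an abelian or connected compact group is metrizable if all its $G_\delta$-dense subgroups are projectively $w$-compact. They deduced that a compact abelian group determined by all its $G_\delta$-dense subgroups is metrizable. We give a short proof of these results. The required subgroup is defined by one formula from a countable dense subset of a product, and the structure theory of compact connected groups is not used. The proof works for all compact groups, which answers a question of the same authors.
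\end{abstract}

\maketitle

{\em Throughout, spaces and groups are Hausdorff, and we work in ZFC.\/} We write $w(X)$ for the weight of a space $X$. A subset of $X$ is {\em $G_\delta$-dense\/} if it meets every non-empty $G_\delta$-subset of $X$.

The identity of a group is $e$, and $\grp{A}$ is the subgroup generated by a set $A$. The unitary group of degree $n$ is $U(n)$, and $\T=U(1)$. Finite groups count as compact Lie groups. An ordinal is the set of all smaller ordinals, $\omega_1$ is the least uncountable one, and $\cont=2^\omega$. Our references for topology, set theory and compact groups are \cite{E}, \cite{K} and \cite{HM}.

\section{Introduction}

For a topological abelian group $G$, let $\widehat G$ be its group of continuous characters with the compact-open topology. A dense subgroup $D$ {\em determines\/} $G$ if restriction of characters is a topological isomorphism of $\widehat G$ onto $\widehat D$ \cite{CRT}. Au\ss enhofer \cite{Au} and Chasco \cite{Ch} showed that this always happens when $G$ is metrizable. Conversely, Hern\'andez, Macario and Trigos-Arrieta \cite{HMT} proved that a compact abelian group determined by all its dense subgroups is metrizable. They asked whether it suffices to test the $G_\delta$-dense subgroups \cite[Question 5.12(iii)]{HMT}. By a theorem of Comfort and Ross \cite{CR}, these are exactly the dense pseudocompact subgroups.

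Under the Continuum Hypothesis, a positive answer follows from work of Bruguera and Tkachenko \cite{BT} and of Chasco, Dom\'\i nguez and Trigos-Arrieta; see \cite[Remark 1.6]{DS}. Dikranjan and Shakhmatov \cite{DS} settled the question in ZFC by means of the following notion.

\begin{definition}
A space $X$ is {\em $w$-compact\/} if $w(C)=w(X)$ for some compact $C\subseteq X$. A topological group is {\em projectively $w$-compact\/} if all its images under continuous homomorphisms are $w$-compact.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.5]{DS}}]\label{DS:theorem}
An abelian or connected compact group is metrizable provided that each of its $G_\delta$-dense subgroups is projectively $w$-compact.
\end{theorem}

The proof in \cite{DS}, the only one we know of, uses structure theory to pass to a quotient $L^{\omega_1}$, where $L$ is the circle, a group of prime order or a compact simple Lie group. In each case $L^\omega$ is shown to contain $\cont$ elements that are independent in a suitable variety of groups. A Bernstein-type recursion of length $\cont$ thins out this set until the group it generates has no uncountable compact subsets. This property is then transferred to a $G_\delta$-dense subgroup of $L^{\omega_1}$.

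Our main observation is that it is enough to make the compact subsets {\em metrizable\/}, and that this needs no thinning out. It follows at once if every element of the subgroup is constant off a countable set and can be recovered from its constant value. The Hewitt--Marczewski--Pondiczery theorem supplies such a subgroup directly, so varieties and the division into cases disappear as well.

\begin{remark}
Two ideas are borrowed from \cite[Section 7]{DS}. Our generators have the same shape as those in Lemma 7.4 there, with a prescribed countable part and a constant remainder, and our map $\lambda$ plays the role of the map $\Phi$ in Lemma 7.3. Obtaining $\cont$ independent objects from a countable dense subset of a product is a classical device, familiar from independent families of sets. For independent subsets of countable powers of groups, compare \cite[Lemma 4.1]{DS-Mem}.
\end{remark}

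Section \ref{sec:results} states our results, and Sections \ref{sec:subgroup}--\ref{sec:main} prove them without using any result of \cite{DS}. Section \ref{sec:final} contains complements that are not needed for these proofs.

\section{Metrizability of compact groups via their $G_\delta$-dense subgroups}
\label{sec:results}

Our first theorem contains Theorem \ref{DS:theorem} and answers \cite[Question 10.5]{DS}, which asks whether ``abelian or connected'' can be omitted.

\begin{theorem}\label{main}
A compact group is metrizable if and only if each of its $G_\delta$-dense subgroups is projectively $w$-compact.
\end{theorem}

The same construction gives the answer to the question from \cite{HMT}.

\begin{theorem}[{\cite[Corollary 4.6]{DS}}]\label{determined}
Every non-metrizable compact abelian group has a $G_\delta$-dense subgroup that does not determine it.
\end{theorem}

We shall work in the following groups, whose finite analogues are known from the theory of crown-based powers \cite{DL}.

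\begin{definition}
Let $M$ be a closed normal subgroup of a compact group $L$, and let $S$ be a non-empty set. The {\em fibre power\/} $L^S_M$ is the closed subgroup of $L^S$ consisting of the functions whose values all lie in a single coset of $M$.
\end{definition}

For $M=L$ this is the ordinary power $L^S$. Since $L^S_M$ contains $M^S$, it is non-metrizable whenever $M\ne\{e\}$ and $S$ is uncountable.

\begin{theorem}\label{subgroup}
Let $M$ be a closed normal subgroup of a compact metrizable group $L$, and let $\omega_1\le|S|\le\cont$. Then $L^S_M$ has a $G_\delta$-dense subgroup all of whose compact subsets are metrizable.
\end{theorem}

\begin{theorem}\label{quotient}
Every non-metrizable compact group $G$ admits a continuous homomorphism onto $L^{\omega_1}_M$ for some compact Lie group $L$ and some closed normal subgroup $M\ne\{e\}$ of $L$.
\end{theorem}

For abelian or connected $G$, Theorem \ref{quotient} with $M=L$ is a well-known consequence of structure theory. A reader who accepts this and wants only Theorems \ref{DS:theorem} and \ref{determined} can skip Section \ref{sec:quotient} and take $M=L$ everywhere.

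\section{Proof of Theorem \ref{subgroup}}
\label{sec:subgroup}

We may assume that $S=I\times\omega$, where $\omega_1\le|I|\le\cont$. Put $H=L^S_M$, and view each $x\in H$ as a matrix with rows $x(i,\cdot)\in L^\omega$. Let $\J$ be the family of non-empty countable subsets of $I$. For $J\in\J$, set
$$
H_J=\{x\in H: x(i,\cdot)=x(j,\cdot)\mbox{ for all }i,j\in I\setminus J\}.
$$
This is a compact subgroup of $H$. It is metrizable, because its elements are determined by their rows in $J$ and one further fixed row. Any countably many of the groups $H_J$ lie in a single one, so $E=\bigcup_{J\in\J}H_J$ is a subgroup of $H$.

For $x\in E$, let $\lambda(x)$ be the common value of all but countably many rows of $x$. Then $\lambda:E\to L^\omega$ is a homomorphism. It is continuous on each $H_J$, where it agrees with the projection onto any row outside $J$.

The theorem follows from two claims.

\begin{Claim}\label{cl:compact}
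If $\lambda$ is injective on a compact set $C\subseteq E$, then $C$ lies in some $H_J$, and so is metrizable.
\end{Claim}

\begin{proof}
Since $L^\omega$ is second countable, there is a countable $A\subseteq C$ with $\lambda(A)$ dense in $\lambda(C)$. Choose $J\in\J$ with $A\subseteq H_J$. The set $\lambda(C\cap H_J)$ is compact and contains $\lambda(A)$, so it equals $\lambda(C)$. By injectivity, $C\cap H_J=C$.
\end{proof}

\begin{Claim}\label{cl:injective}
There is a subgroup $D$ of $E$ that is $G_\delta$-dense in $H$ and on which $\lambda$ is injective.
\end{Claim}

\begin{proof}
Let $T$ be the set of all restrictions $x|_{J\times\omega}$ with $x\in H$ and $J\in\J$. Since $|\J|\le\cont$ and $|L|\le\cont$, we have $|T|\le\cont$. For $t\in T$, let $M_t$ be the coset of $M$ containing the values of $t$. By the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem 2.3.15]{E}, a product of at most $\cont$ separable spaces is separable. Fix a dense subset $\{d_n:n\in\omega\}$ of $\prod_{t\in T}M_t$, and define
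$$
x_t(i,n)=
\begin{cases}
t(i,n)&\mbox{if }(i,n)\in\operatorname{dom}t,\\
d_n(t)&\mbox{otherwise.}
\end{cases}
$$
All entries of $x_t$ lie in $M_t$. Hence $x_t\in E$, and $\lambda(x_t)=(d_n(t))_{n\in\omega}$. Let $D=\grp{\{x_t:t\in T\}}$.

If $B$ is a $G_\delta$-subset of $H$ and $x\in B$, then for some $J\in\J$ the set $B$ contains every element of $H$ extending $t=x|_{J\times\omega}$. In particular, $x_t\in B$. Thus $D$ is $G_\delta$-dense in $H$.

Now let $x\in D$ and $\lambda(x)=e$. Write $x=v(x_{t_1},\dots,x_{t_k})$, where $v$ is a group word and $t_1,\dots,t_k$ are distinct. Then
$$
v(d_n(t_1),\dots,d_n(t_k))=e\quad\mbox{for all }n\in\omega.
$$
These $k$-tuples are dense in $M_{t_1}\times\dots\times M_{t_k}$, so by continuity $v$ equals $e$ on the whole of this product. Every entry of $x$ is a value of $v$ on this product. Therefore $x=e$.
\end{proof}

\section{Proof of Theorem \ref{quotient}}
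\label{sec:quotient}

We use three classical facts.

\begin{fact}\label{classical}
\begin{itemize}
\item[(i)] Continuous homomorphisms into the groups $U(n)$ separate the points of a compact group.
\item[(ii)] Every non-empty family of closed subgroups of a compact Lie group has a minimal member.
\item[(iii)] A compact Lie group has only countably many conjugacy classes of closed subgroups.
\end{itemize}
\end{fact}

Item (i) is the Peter--Weyl theorem \cite{HM}. For (ii), minimize first the dimension and then the number of components. For (iii), see \cite[Corollary 1.7.27]{P}.\footnote{It also follows quickly from the Montgomery--Zippin theorem \cite{MZ}: each closed subgroup $A$ has an open neighbourhood $O_A$ such that every closed subgroup inside $O_A$ is conjugate to a subgroup of $A$. Take $O_A$ to be a finite union of members of a fixed countable base. If $O_A=O_B$, then each of $A,B$ is conjugate to a subgroup of the other. Comparing dimensions and numbers of components shows that $A$ and $B$ are conjugate.}

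\smallskip
{\sl Step 1: choosing representations.\/}
Choose continuous homomorphisms $\rho_\alpha:G\to U(n_\alpha)$, $\alpha<\omega_1$, one after another so that $\rho_\alpha(N(\alpha))\ne\{e\}$, where
$$
N(A)=\{g\in G:\rho_\beta(g)=e\mbox{ for all }\beta\in A\}.
$$
This is possible by Fact \ref{classical}(i), since $N(\alpha)=\{e\}$ would embed $G$ in a countable product of unitary groups.

By Fact \ref{classical}(ii), there is a finite $F_\alpha\subseteq\alpha$ for which $\rho_\alpha(N(F_\alpha))$ is minimal among the groups $\rho_\alpha(N(A))$ with $A\subseteq\alpha$ finite. Thus
\begin{equation}\label{stable}
\rho_\alpha(N(A))=\rho_\alpha(N(F_\alpha))\ne\{e\}
\quad\mbox{for all finite $A$ with }F_\alpha\subseteq A\subseteq\alpha.
\end{equation}

\smallskip
{\sl Step 2: making them alike.\/}
By the pressing-down lemma \cite[Lemma II.6.15]{K}, the function $\alpha\mapsto\max(F_\alpha\cup\{0\})$ is constant on an uncountable set. A countable ordinal has only countably many finite subsets, so there are $F$, $n$ and an uncountable $S\subseteq\omega_1$ with $F_\alpha=F$ and $n_\alpha=n$ for all $\alpha\in S$. Put
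$$
\sigma=(\rho_\beta)_{\beta\in F},\qquad Q=\sigma(G),\qquad
f_\alpha=(\sigma,\rho_\alpha):G\to Q\times U(n)\quad(\alpha\in S).
$$
Then $Q$ is a compact Lie group and $\ker\sigma=N(F)$.

By Fact \ref{classical}(iii), we can shrink $S$, keeping it uncountable, so that all $f_\alpha(G)$ are conjugate in $Q\times U(n)$ to one group $L$, say $L=z_\alpha f_\alpha(G)z_\alpha^{-1}$. Since $f_\alpha(G)$ projects onto $Q$, we can multiply $z_\alpha$ on the right by an element of $f_\alpha(G)$ to bring it to the form $(e,u_\alpha)$. Replacing $\rho_\alpha$ by $u_\alpha\rho_\alpha u_\alpha^{-1}$ affects neither the groups $N(A)$ nor \eqref{stable}. We may therefore assume that $f_\alpha(G)=L$ for all $\alpha\in S$.

Let $M$ be the kernel of the projection $L\to Q$. Then $M=f_\alpha(N(F))=\{e\}\times\rho_\alpha(N(F))$ for $\alpha\in S$, and \eqref{stable} gives
\begin{equation}\label{onto}
f_\alpha(N(A))=M\ne\{e\}
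\quad\mbox{for all $\alpha\in S$ and all finite $A$ with }F\subseteq A\subseteq\alpha.
\end{equation}
The coset $f_\alpha(g)M$ depends only on $\sigma(g)$ and not on $\alpha$, so $f=(f_\alpha)_{\alpha\in S}$ maps $G$ into $L^S_M$.

\smallskip
{\sl Step 3: $f$ is onto.\/}
As $f(G)$ is compact, it suffices to find, for $x\in L^S_M$ and $\alpha_1<\dots<\alpha_k$ in $S$, some $g\in G$ with $f_{\alpha_j}(g)=x(\alpha_j)$ for all $j\le k$. For $k=1$ this holds because $f_{\alpha_1}(G)=L$. Let $k>1$, and suppose that $g$ works for all $j<k$. Then
$$
f_{\alpha_k}(g)M=f_{\alpha_1}(g)M=x(\alpha_1)M=x(\alpha_k)M.
$$
By \eqref{onto}, there is $h\in N(F\cup\{\alpha_1,\dots,\alpha_{k-1}\})$ with $f_{\alpha_k}(gh)=x(\alpha_k)$. Since $f_{\alpha_j}(h)=e$ for $j<k$, the element $gh$ works for all $j\le k$. \qed

\section{Proofs of Theorems \ref{main} and \ref{determined}}
\label{sec:main}

\begin{lemma}\label{pullback}
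For every non-metrizable compact group $G$, there are a continuous homomorphism $f$ of $G$ onto a non-metrizable compact group $H$ and a dense subgroup $D$ of $H$ such that all compact subsets of $D$ are metrizable and $f^{-1}(D)$ is $G_\delta$-dense in $G$.
\end{lemma}

\begin{proof}
Take $f:G\to H=L^{\omega_1}_M$ from Theorem \ref{quotient} and $D$ from Theorem \ref{subgroup}. Let $B$ be a non-empty $G_\delta$-subset of $G$. Choose open neighbourhoods $U_n$ of a point of $B$ with $\overline{U_{n+1}}\subseteq U_n$ and $\bigcap_nU_n\subseteq B$. A continuous surjective homomorphism of compact groups is open, so $\bigcap_nf(U_n)$ is a non-empty $G_\delta$-set and contains some $d\in D$. The compact set $f^{-1}(d)$ meets every $\overline{U_n}$. Hence it meets their intersection, which lies in $B$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}:}
If a compact group $G$ is metrizable, then its only $G_\delta$-dense subgroup is $G$ itself. All continuous images of $G$ are compact, hence $w$-compact.

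If $G$ is not metrizable, take $f$, $H$ and $D$ from Lemma \ref{pullback}. A group with a first countable dense subgroup is first countable, hence metrizable, so $w(D)>\omega$. All compact subsets of $D$ have countable weight, so $D$ is not $w$-compact. Since $f$ maps $f^{-1}(D)$ onto $D$, the $G_\delta$-dense subgroup $f^{-1}(D)$ of $G$ is not projectively $w$-compact. \qed

\medskip
The next deduction is the separability argument of \cite[Theorem 2.3]{DS}.

\medskip
\noindent
{\bf Proof of Theorem \ref{determined}:}
Let $G$ be a non-metrizable compact abelian group, and take $f$, $H$ and $D$ from Lemma \ref{pullback}. Suppose that $f^{-1}(D)$ determines $G$. As $\widehat G$ is discrete, there are a compact set $C\subseteq f^{-1}(D)$ and $\varepsilon>0$ such that $\sup_{g\in C}|\chi(g)-1|\ge\varepsilon$ for every non-trivial $\chi\in\widehat G$. Taking $\chi=(\xi\eta^{-1})\circ f$, we see that distinct $\xi,\eta\in\widehat H$ are at uniform distance at least $\varepsilon$ on $f(C)$.

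The compact set $f(C)\subseteq D$ is metrizable, so the Banach space of continuous complex functions on it is separable. Thus $\widehat H$ is countable. Since characters separate points, $H$ embeds in $\T^\omega$, a contradiction. \qed

\section{An example and final remarks}
\label{sec:final}

One cannot replace ``metrizable'' by ``countable'' in the conclusion of Theorem \ref{subgroup}.

\begin{example}
Let $L=\T\times\Z(2)$ and $M=\{e\}\times\Z(2)$, where $\Z(2)$ is the group of order two. Then $L^{\omega_1}_M\cong\T\times\Z(2)^{\omega_1}$. A $G_\delta$-dense subgroup of this group projects onto $\T$, so the squares of its elements fill the circle $\T\times\{e\}$.
\end{example}

For ordinary powers the replacement is possible, by adding the Bernstein-type recursion of \cite[Lemma 7.2]{DS} to our construction. This recovers \cite[Theorem 5.2]{DS}, whose hypothesis on the variety $\V$ implies that $\V$ is generated by $L$.

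\begin{proposition}
Let $L$ be a non-trivial compact metrizable group, let $\V$ be the variety generated by $L$, and let $\omega_1\le|S|\le\cont$. Then $L^S$ has a $G_\delta$-dense subgroup that is $\V$-free of rank $\cont$ and has no uncountable compact subsets.
\end{proposition}

\begin{proof}
Repeat the proof of Claim \ref{cl:injective} with $M=L$ and $\{d_n:n\in\omega\}$ dense in $L^{T\times\cont}$. This gives a set $X$ of generators $x_{t,s}$, $(t,s)\in T\times\cont$, where $x_{t,s}$ extends $t$. That proof shows that a word vanishing at images under $\lambda$ of generators with distinct indices is a law of $L$. Hence the $x_{t,s}$ are distinct, $\grp{X}$ is $\V$-free on $X$, and $\lambda$ is injective on $\grp X$.

By Claim \ref{cl:compact}, every compact subset of $\grp X$ lies in one of the $\cont$ compact metrizable groups $H_J$. So $\grp X$ has at most $\cont$ uncountable compact subsets, each of size $\cont$. If there are none, we are done. Otherwise list them as $C_\xi$, $\xi<\cont$, allowing repetitions, and list $T$ as $t_\xi$, $\xi<\cont$.

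At stage $\xi<\cont$, let $X_\xi$ be the set of generators kept at earlier stages. At most $|\xi|+\omega<\cont$ generators have been kept or rejected so far. Pick $y_\xi\in C_\xi\setminus\grp{X_\xi}$, write it as a word in $X$, and reject all letters of this word outside $X_\xi$. Then keep one generator $x_{t_\xi,s}$ that has not been rejected.

The set $X'$ of all kept generators has size $\cont$, and it is $G_\delta$-dense because it contains an extension of each $t\in T$. Let $r$ be the endomorphism of $\grp X$ that fixes $X'$ pointwise and sends $X\setminus X'$ to $e$. Then $r(y_\xi)\in\grp{X_\xi}$, so $r(y_\xi)\ne y_\xi$ and $y_\xi\notin\grp{X'}$. Thus $\grp{X'}$ contains no $C_\xi$.
\end{proof}

\begin{remark}
{\em Every non-metrizable compact group has a proper dense $\omega$-bounded subgroup\/}, that is, one whose countable subsets have compact closures in it. Indeed, for $M\ne\{e\}$ the group $E$ of Section \ref{sec:subgroup} is such a subgroup of $L^{\omega_1}_M$, and we can take its preimage under the homomorphism of Theorem \ref{quotient}. For abelian or connected groups this is due to Itzkowitz and Shakhmatov \cite{IS}.
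\end{remark}

\begin{remark}
The proof of Claim \ref{cl:compact} also applies to countably compact sets $C$, since $C\cap H_J$ is then compact. Hence, for $M\ne\{e\}$, the group $D$ of Claim \ref{cl:injective} is never countably compact. Our construction therefore does not decide \cite[Question 10.6]{DS}, which asks whether dense countably compact subgroups suffice, in ZFC, to detect metrizability of a compact abelian group.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Au} L.~Au\ss enhofer, {\em Contributions to the duality theory of abelian topological groups and to the theory of nuclear groups}, Dissertationes Math. 384 (1999).

\bibitem{BT} M.~Bruguera and M.~Tkachenko, {\em Pontryagin duality in the class of precompact Abelian groups and the Baire property}, arXiv:1101.4504.

\bibitem{Ch} M.~J.~Chasco, {\em Pontryagin duality for metrizable groups}, Arch. Math. (Basel) 70 (1998), 22--28.

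\bibitem{CRT} W.~W.~Comfort, S.~U.~Raczkowski and F.~J.~Trigos-Arrieta, {\em The dual group of a dense subgroup}, Czechoslovak Math. J. 54 (2004), 509--533.

\bibitem{CR} W.~W.~Comfort and K.~A.~Ross, {\em Pseudocompactness and uniform continuity in topological groups}, Pacific J. Math. 16 (1966), 483--496.

\bibitem{DL} F.~Dalla Volta and A.~Lucchini, {\em Finite groups that need more generators than any proper quotient}, J. Austral. Math. Soc. Ser. A 64 (1998), 82--91.

\bibitem{DS-Mem} D.~Dikranjan and D.~Shakhmatov, {\em Algebraic structure of pseudocompact groups}, Mem. Amer. Math. Soc. 133 (1998), no.~633.

\bibitem{DS} D.~Dikranjan and D.~Shakhmatov, {\em Metrization criteria for compact groups in terms of their dense subgroups}, Fund. Math. 221 (2013), 161--187. Statement numbers refer to arXiv:1102.5077.

\bibitem{E} R.~Engelking, {\em General Topology}, 2nd ed., Heldermann, Berlin, 1989.

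\bibitem{HMT} S.~Hern\'andez, S.~Macario and F.~J.~Trigos-Arrieta, {\em Uncountable products of determined groups need not be determined}, J. Math. Anal. Appl. 348 (2008), 834--842.

\bibitem{HM} K.~H.~Hofmann and S.~A.~Morris, {\em The Structure of Compact Groups}, de Gruyter, Berlin, 1998.

\bibitem{IS} G.~Itzkowitz and D.~Shakhmatov, {\em Large families of dense pseudocompact subgroups of compact groups}, Fund. Math. 147 (1995), 197--212.

\bibitem{K} K.~Kunen, {\em Set Theory: An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{MZ} D.~Montgomery and L.~Zippin, {\em A theorem on Lie groups}, Bull. Amer. Math. Soc. 48 (1942), 448--452.

\bibitem{P} R.~S.~Palais, {\em The classification of $G$-spaces}, Mem. Amer. Math. Soc. 36 (1960).

\end{thebibliography}

\end{document}
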